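# A linear system for the frequencies of the KdV and the KdV2 equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Kappeler and Molnar on the analytic extension and the asymptotics of the periodic KdV and KdV2 frequencies, and of their wellposedness theorem for KdV2. We show that the frequencies solve a linear system which obeys a maximum principle. A single quadratic estimate then covers both equations and all regularities, with smaller remainders than were known.

## 1 Introduction

The purpose of this paper is to give a short proof of the main results of [7] on the KdV and KdV2 equations on $\mathbb T=\mathbb R/\mathbb Z$,
$$\partial_tu=-u_{xxx}+6uu_x,\qquad \partial_tu=\partial_x^5u-10uu_{xxx}-20u_xu_{xx}+30u^2u_x .$$
Their Hamiltonians are $H_1$ and $H_2$, where
$$H_0=\tfrac12\int u^2,\qquad H_1=\tfrac12\int(u_x^2+2u^3),\qquad H_2=\tfrac12\int(u_{xx}^2+10uu_x^2+5u^4).$$

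Let $\mathscr H^s$ be the real Sobolev space and $\mathscr H_0^s$ its subspace of mean zero. Let $\ell^{\alpha,p}$ be the space of sequences $(x_n)_{n\ge1}$ with norm $\|x\|_{\alpha,p}=(\sum n^{\alpha p}|x_n|^p)^{1/p}$, and $\ell_+^{\alpha,p}$ its nonnegative cone. Put $\ell^p=\ell^{0,p}$. Let $h^\sigma$ consist of the sequences $(z_n)_{n\ne0}$ with $z_{-n}=\bar z_n$ and $(z_n)_{n\geq1}\in\ell^{\sigma,2}$. The frequencies are defined through Birkhoff coordinates.

**Theorem 1.1** ([6, 8, 10]). *There is a canonical map $\Phi\colon q\mapsto(z_n)$ which is a real analytic diffeomorphism $\mathscr H_0^s\to h^{s+1/2}$ for every $s\ge-1$. In terms of the actions $I_n=z_nz_{-n}$ one has $H_0=\sum 2n\pi I_n$. For $j=1,2$, $H_j$ is a real analytic function of $I\in\ell_+^{2j+1,1}$. On smooth data its flow is $z_n\mapsto e^{-it\omega_n^{(j)}}z_n$, $n\geq 1$, where $\omega_n^{(j)}=\partial_{I_n}H_j$.*

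As in [7] we normalize the frequencies by
$$\omega_n^{(1)\star}=\omega_n^{(1)}-(2n\pi)^3,\qquad \omega_n^{(2)\star}=\omega_n^{(2)}-(2n\pi)^5-20(2n\pi)H_0,$$
and we introduce the remainders
$$\rho_n^{(1)}=\omega_n^{(1)\star}+6I_n,\qquad \rho_n^{(2)}=\omega_n^{(2)\star}+20(2n\pi)^2I_n .$$
A map on $\ell_+^{\alpha,p}$ is called real analytic if it extends to a bounded analytic map on a complex neighborhood of each point. Thus the norm bounds behind the asymptotics below are locally uniform on a complex neighborhood of the cone.

**Theorem 1.2** (Extension and asymptotics for KdV). *The map $\omega^{(1)\star}$ extends to $\ell_+^{-1,1}$, and the following holds.*

(i) *It is real analytic from $\ell_+^{2s+1,1}$ to $\ell^{2s+1,1}$ if $-1\le s\le-\frac12$, and to $\ell^1$ if $s\ge-\frac12$. It is also real analytic from $\ell_+^2$ to $\ell^2$.*

(ii) *The remainder $\rho^{(1)}$ is real analytic from $\ell_+^{2s+1,1}$ to $\ell^{4s+3,1}$ if $-1\le s\le-\frac12$, and to $\ell^{1,1}$ if $s\ge-\frac12$. In particular, $\rho_n^{(1)}=o(n^{3|s|-2})$ for $-1\le s<-\frac13$, and $\rho_n^{(1)}=O(n^{-1})$ for $s\ge-\frac13$.*

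(iii) *At every point of the respective cone, $d_I\omega^{(1)\star}+6\,\mathrm{Id}$ is compact on $\ell^{2s+1,1}$, $-1<s<-\frac12$, and on $\ell^2$.*

**Theorem 1.3** (Extension and asymptotics for KdV2). *The map $\omega^{(2)\star}$ extends to $\ell_+^{-1,1}$, and the following holds.*

(i) *It is real analytic from $\ell_+^{2s+1,1}$ to $\ell^{2s-1,1}$ if $-1\le s\le\frac12$, and to $\ell^1$ if $s\ge\frac12$.*

(ii) *The remainder $\rho^{(2)}$ is real analytic from $\ell_+^{2s+1,1}$ to $\ell^{4s+1,1}\subset\ell^{3s,1}$ if $-1\le s\le0$, and to $\ell^{1,1}$ if $s\ge0$.*

*Remark.* These statements contain the two extension theorems in the introduction of [7]. The remainders obtained there are those after "in particular" for KdV. For KdV2 they lie in $\ell^{3s,1}$ if $s<0$ and in $\ell^r$, $r>1$, if $s\geq0$. The endpoint $r=1$, here and in the items (i), and the endpoint $s=-1$ for KdV2 are not covered in [7].

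We turn to the KdV2 flow $\mathcal S^t$. The equation is *globally $C^0$-wellposed* in a space $X$ if, for every $T>0$, the solution map on smooth data extends to a continuous map $\mathcal S\colon X\to C([-T,T],X)$. It is *$C^k$-*, *$C^\omega$-* or *uniformly wellposed* if $\mathcal S$ is $C^k$, real analytic, or uniformly continuous on bounded sets. For $d>0$ let $\mathscr M^s_d=\{q\in\mathscr H_0^s:H_0(q)=d\}$.

**Theorem 1.4** (Wellposedness for KdV2).

(i) *KdV2 is globally $C^0$-wellposed in $\mathscr H^s$ for $s\ge0$, and the maps $\mathcal S^t$ form a group of homeomorphisms.*

(ii) *It is $C^\omega$-wellposed and uniformly wellposed in $\mathscr M_d^s$ for $s\ge\frac12$.*

(iii) *For $s\ge0$ and $t>0$, $\mathcal S^t$ is uniformly continuous on no nonempty open subset of $\mathscr H_0^s$.*

(iv) *For $0\le s<\frac12$ and $t>0$, the same is true in $\mathscr M_d^s$. In both (iii) and (iv), KdV2 is therefore neither $C^1$-wellposed nor uniformly wellposed.*

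(v) *For $-1\le s<0$ and $t\neq0$, $\mathcal S^t$ has no continuous extension to any point of $\mathscr H_0^s\setminus\mathscr H_0^0$. Every $\omega_n^{(2)}$ becomes infinite at such a point.*

All three theorems follow from one estimate.

**Theorem 1.5.** *Let $j\in\{1,2\}$. Every point of $\ell_+^{-1,1}$ is the center of a complex ball in $\ell^{-1,1}$ to which all $\omega_n^{(j)\star}$ extend analytically, and on which*
$$\|\rho^{(j)}(I)\|_{2\alpha+3-2j,\,1}\le C\|I\|_{\alpha,2}^2,\qquad -1\le\alpha\le j-1 .$$

**Method of proof.** In [7] each frequency is written as a series of integrals against a normalized holomorphic differential. Most of the work there goes into locating the zeros of these differentials, by an iteration involving discrete Hilbert transforms and refined spectral asymptotics in each regularity class.

We do not use these differentials, nor the angle variables. Varying the quasimomentum along finite-gap potentials shows that $x_n=\omega_n^{(j)\star}/(2n\pi)$ solves
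$$x_n+\sum_{m\ne n}w_{nm}(x_n-x_m)=b_n,\qquad |w_{nm}|\lesssim\frac{m|I_m|}{(m^2-n^2)^2},\tag{1.1}$$
with $w_{nm}\ge0$ for real potentials. The sign makes the system invertible. The square in the denominator makes all sums absolutely convergent. Only the basic spectral theory in $\mathscr H^{-1}$ is needed, and no lemma of [7] is used.

**Related work.** Earlier extensions of the frequencies are in [1] and [11]. Writing the Hamiltonians as residues of powers of the quasimomentum, and expanding these powers at each gap, is taken from [5, 7, 13]. The variations in Lemma 3.1 are the isoperiodic deformations of Grinevich and Schmidt [4], a form of Löwner's equation. The system (1.1) resembles El's equation of state for a soliton gas [3], but we have not found it in the literature. Section 4 follows the strategy of [7]. The method of commuting flows [2, 12] gives wellposedness results without studying the frequency maps. We do not revisit the further applications in [7], such as those to convexity.

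*Notation.* We write $A\asymp B$ if $A\lesssim B\lesssim A$. Two standard consequences of Cauchy's estimates are used freely. A pointwise limit of a locally bounded sequence of analytic functions is analytic. A locally bounded map into $\ell^{\sigma,p}$, or into the operators on $\ell^{\sigma,1}$, is analytic if its coordinates, or matrix entries, are analytic.

## 2 Preliminaries

### 2.1 Spectral theory

Fix a real $q_0\in\mathscr H_0^{-1}$ and a small complex ball $W$ about it, which we shrink finitely many times. Implicit constants are uniform in $q\in W$ and in all indices. A prime denotes $\partial_\lambda$.

We use the following facts. For (a)–(c) see [6] and the summary in [5, §2]. Item (d) is classical; see [13, §2] and [8, Appendix C].

**(a)** The discriminant $\Delta(\lambda,q)$ of $-\partial_x^2+q$ is analytic on $\mathbb C\times W$, and
$$\Delta^2-4=-4(\lambda-\lambda_0)\prod_{m\ge1}\frac{(\lambda_m^+-\lambda)(\lambda_m^--\lambda)}{m^4\pi^4},\qquad \Delta'=-\prod_{m\ge1}\frac{\lambda_m^\bullet-\lambda}{m^2\pi^2}.$$
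The sequences $(\lambda_m^\pm-m^2\pi^2)$ and $(\lambda_m^\bullet-m^2\pi^2)$ are bounded in $\ell^{-1,2}$. The gap $G_m=[\lambda_m^-,\lambda_m^+]$ has midpoint $\tau_m$, and we put $\gamma_m=\lambda_m^+-\lambda_m^-$. The functions $\tau_m,\gamma_m^2,\lambda_m^\bullet$ are analytic on $W$. For real $q$,
$$\lambda_0<\lambda_1^-\le\lambda_1^\bullet\le\lambda_1^+<\lambda_2^-\le\cdots,\qquad \Delta(\lambda_m^\pm)=2(-1)^m .$$

**(b)** There are closed discs $U_n$ of radius $\asymp n$, independent of $q$, which contain $G_n$ and $\lambda_n^\bullet$ at distance $\gtrsim n$ from $\Gamma_n=\partial U_n$. For $\lambda\in U_n$ and $\mu\in U_m$, $m\ne n$,
$$|\lambda-\mu|\asymp|m^2-n^2|,\qquad \operatorname{Re}(\lambda-\lambda_0)\asymp|\lambda-\lambda_0|\asymp n^2 .$$
(For large $n$ take $|\lambda-n^2\pi^2|\le n$. For the other $n$ take a disc slightly larger than $G_n(q_0)$, and shrink $W$.)

**(c)** Let $\varsigma_m$ be the branch of $\sqrt{(\lambda-\lambda_m^+)(\lambda-\lambda_m^-)}$ on $\mathbb C\setminus G_m$ which is asymptotic to $\lambda$. The function
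$$k'=\frac1{2\sqrt{\lambda-\lambda_0}}\prod_{m\ge1}\frac{\lambda-\lambda_m^\bullet}{\varsigma_m}\tag{2.1}$$
is a square root of $\Delta'^2/(4-\Delta^2)$. It is analytic in $(\lambda,q)$ near $\Gamma_n\times W$, and
$$I_n=\frac1{\pi i}\oint_{\Gamma_n}\lambda k'\,d\lambda .\tag{2.2}$$
For real $q$, $I_n>0$ if and only if $\gamma_n\ne0$.

**(d)** For real $q$ the quasimomentum $k=\int_{\lambda_0}^\lambda k'$ is single valued off $(-\infty,\lambda_0]$ and the gaps. It satisfies $2\cos k=\Delta$ and $k(\lambda_m^\pm)=m\pi$. If $q$ is also smooth, then as $\lambda\to-\infty$,
$$k=\sqrt\lambda\Big(1-\frac{H_0}{4\lambda^2}-\frac{H_1}{16\lambda^3}-\frac{H_2}{64\lambda^4}+O(|\lambda|^{-5})\Big).\tag{2.3}$$

### 2.2 The quasimomentum near a gap

**Lemma 2.1.** *There are analytic functions $\chi_n,g_n$ on $U_n$, with $|\chi_n|\asymp1/n$ and $|g_n|\lesssim1/n$, such that on $U_n\setminus G_n$*
$$k'=(\lambda-\lambda_n^\bullet)\chi_n/\varsigma_n=\kappa_n',\qquad \kappa_n:=\varsigma_ng_n .$$
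*On $\Gamma_n$, $\kappa_n$ depends analytically on $q$. For real $q$, $k=n\pi+\kappa_n$, and $g_n\ge0$ on $G_n$.*

*Proof.* Let $\chi_n$ be (2.1) without its $n$th factor. Let $\lambda\in U_n$ and $m\ne n$. By (a) and (b), the quotients $(\lambda-\lambda_m^\bullet)/(\lambda-\lambda_m^\pm)$ and their reciprocals are $1+O(\epsilon_m/|m-n|)$, with $\|\epsilon\|_{\ell^2}\lesssim1$. Cauchy–Schwarz gives $|\chi_n|\asymp1/n$.

The period $\oint_{\Gamma_n}k'\,d\lambda$ vanishes for real $q$ by (d), and hence on $W$. So $\kappa_n=\int_{\lambda_n^-}^\lambda k'$ is single valued. Put $g_n=\kappa_n/\varsigma_n$.

If $\gamma_n=0$, then $\lambda_n^\bullet=\tau_n$ and $k'=\chi_n$, so $g_n$ is analytic. If $\gamma_n\neq0$, then $k'$ changes sign across $G_n$. Hence $\kappa_n$ changes sign too, and it is $O(|\lambda-\lambda_n^\pm|^{1/2})$ at both ends. So $g_n$ is bounded and has no jump, and is again analytic.

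Consequently $\oint_{\Gamma_n}\kappa_n\varsigma_n^{-1}d\lambda=0$, whereas $\oint_{\Gamma_n}\varsigma_n^{-1}d\lambda=2\pi i$. This determines the primitive $\kappa_n$ from the values of $k'=O(1/n)$ on $\Gamma_n$. It follows that on $\Gamma_n$ it is $O(1)$ and analytic in $q$. The maximum principle gives $|g_n|\lesssim1/n$.

For real $q$ we have $\chi_n>0$ on $G_n$, and $\varsigma_n=i|\varsigma_n|$ on the upper side of $G_n$. There $\kappa_n/i$ increases from $0$ up to $\lambda_n^\bullet$ and then decreases to $0$. Thus $g_n\geq0$. ∎

Put $a_n=|\gamma_n|^2/n^2$ and $c_n=\chi_n(\tau_n)$. By (a), the sequence $a$ is bounded in $\ell^1$. For $f$ analytic on $U_n$ define
$$\langle f\rangle_n=\frac1{2\pi i}\oint_{\Gamma_n}\frac{f}{\varsigma_n}\,d\lambda=\frac1\pi\int_0^\pi f\big(\tau_n+\tfrac12\gamma_n\cos\theta\big)\,d\theta .$$
In the last integral $\varsigma_n^2=-\frac14\gamma_n^2\sin^2\theta$. Suppose $|f|\le A$ on $U_n$, so that $|f''|\lesssim A/n^2$ on $G_n$. The linear Taylor term at $\tau_n$ has mean zero, and therefore
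$$\langle f\rangle_n=f(\tau_n)+O(Aa_n),\qquad \langle\varsigma_n^2f\rangle_n=-\tfrac18\gamma_n^2\big(f(\tau_n)+O(Aa_n)\big).\tag{2.4}$$

**Lemma 2.2.** *One has $g_n(\tau_n)=c_n(1+O(a_n))$ and $I_n=\frac14c_n\gamma_n^2(1+O(a_n))$. After shrinking $W$, $|I_n|\asymp na_n$.*

*Proof.* The equation $\kappa_n'=k'$ reads
$$(\lambda-\tau_n)g_n+\varsigma_n^2g_n'=(\lambda-\lambda_n^\bullet)\chi_n .$$
Evaluating at $\tau_n$ and using Cauchy's estimates gives $\tau_n-\lambda_n^\bullet=O(na_n)$. Differentiating at $\tau_n$ then gives
$$g_n(\tau_n)-c_n=\tfrac14\gamma_n^2g_n''(\tau_n)+(\tau_n-\lambda_n^\bullet)\chi_n'(\tau_n)=O(a_n/n).$$
Integration by parts in (2.2) yields $I_n=-2\langle\varsigma_n^2g_n\rangle_n$, and (2.4) gives the formula for $I_n$.

It follows that $|I_n|\lesssim na_n$, and that the reverse bound holds whenever $a_n\le\varepsilon$, for some fixed $\varepsilon>0$. The functions $\gamma_n^2/n^2$ are analytic and uniformly bounded, hence equicontinuous at $q_0$. So on a smaller ball, $a_n\le\varepsilon$ for every $n$ with $a_n(q_0)\le\varepsilon/2$. The remaining $n$ are finite in number and have $I_n(q_0)>0$, so continuity applies. ∎

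### 2.3 Moments

The coefficients of (1.1) are built from the following analytic functions on $W$:
$$M_{nm}^{(l)}=\frac1{2\pi i}\oint_{\Gamma_m}\frac{\kappa_m^l\,k'}{\lambda-\lambda_n^\bullet}\,d\lambda,\qquad 0\le l\le5 .$$

**Lemma 2.3.**

(i) *$M_{nm}^{(l)}=0$ for odd $l$.*

(ii) *For $m\ne n$ and even $l$, $|M_{nm}^{(l)}|\lesssim m\,a_m^{1+l/2}/(m^2-n^2)^2$. If $q$ is real, then $M_{nm}^{(0)}\le0$ for $m\neq n$.*

(iii) *$M_{nn}^{(0)}=c_n(1+O(a_n))$, $\ M_{nn}^{(2)}=-\frac12c_n^2I_n+O(a_n^2/n)$, and $M_{nn}^{(4)}=O(a_n^2/n)$.*

*Proof.* We have $\kappa_m^lk'=\varsigma_m^{l-1}g_m^l(\lambda-\lambda_m^\bullet)\chi_m$. For odd $l$ the integrand is thus analytic on $U_m$, which proves (i). For $m\ne n$, integration by parts gives
$$M_{nm}^{(l)}=\frac1{l+1}\Big\langle\frac{\varsigma_m^{l+2}g_m^{l+1}}{(\lambda-\lambda_n^\bullet)^2}\Big\rangle_m .$$
This implies (ii), by Lemma 2.1 and (b). Finally $M_{nn}^{(l)}=\langle\varsigma_n^lg_n^l\chi_n\rangle_n$, so (iii) follows from (2.4) and Lemma 2.2. ∎

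## 3 Frequencies

### 3.1 The linear system

Let $\mathscr G_N$ be the set of real potentials with $I_m>0$ for $m\le N$ and $I_m=0$ for $m>N$. By Theorem 1.1 it is a real analytic manifold of smooth potentials, on which $dI_1,\dots,dI_N$ are independent. For each $n$, the union $\bigcup_{N\ge n}\mathscr G_N$ is dense in every $\mathscr H_0^s$, $s\geq-1$. Define
$$b_n^{(1)}=24\pi\sum_{m\ge1}mM_{nm}^{(2)},\qquad b_n^{(2)}=\sum_{m\ge1}\Big(320\pi^3m^3M_{nm}^{(2)}+160\pi mM_{nm}^{(4)}\Big).$$
By Lemma 2.3 these series converge to analytic functions on $W$.

**Lemma 3.1.** *For $q\in\mathscr G_N\cap W$, $n\le N$ and $j=1,2$,*
$$\sum_{m\le N}2m\pi M_{nm}^{(0)}=1,\qquad \sum_{m\le N}\omega_m^{(j)\star}M_{nm}^{(0)}=b_n^{(j)} .\tag{3.1}$$

*Proof.* The product (2.1) is now finite, and $k$ changes sign across $(-\infty,\lambda_0]$. Hence $k^2$ is analytic off $G_1\cup\dots\cup G_N$, with a simple pole at infinity. By (2.3), $k^2=\lambda+O(1/\lambda)$. The integral of $2kk'/(\lambda-\lambda_n^\bullet)$ over a large circle is therefore $2\pi i$. Deform the circle into $\Gamma_1,\dots,\Gamma_N$, write $k=m\pi+\kappa_m$, and use Lemma 2.3 (i). This proves the first identity.

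Put $E_1=H_1$ and $E_2=H_2-10H_0^2$, so that $\partial_{I_m}E_j=(2m\pi)^{2j+1}+\omega_m^{(j)\star}$. By (2.3), the coefficient of $\lambda^{-1}$ in $k^{2j+2}$ is $-(2j+2)4^{-j-1}E_j$. Let $\delta$ denote the derivative along a tangent vector to $\mathscr G_N$. The same deformation of contours, together with (2.2), gives
$$\delta E_j=-\frac1{\pi i}\sum_{m\le N}\oint_{\Gamma_m}(2k)^{2j+1}\delta k\,d\lambda,\qquad \delta I_m=-\frac1{\pi i}\oint_{\Gamma_m}\delta k\,d\lambda .\tag{3.2}$$

From $2\cos k=\Delta$ we get $\delta k=Rk'$, where $R=\delta\Delta/\Delta'$ has at most simple poles at the points $\lambda_m^\bullet$. For $m>N$ we have $\Delta(\lambda_m^\bullet)=2(-1)^m$ throughout $\mathscr G_N$. Thus $\delta\Delta(\lambda_m^\bullet)=0$, and this pole is absent. At infinity, $R=\delta(k^2)/(k^2)'=O(1/\lambda)$. Hence
$$\delta k=\sum_{n\le N}\beta_n\frac{k'}{\lambda-\lambda_n^\bullet},\qquad\beta\in\mathbb R^N .$$

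The vector $\beta$ is linear in the tangent vector, and by (3.2) it determines $(\delta I_m)_{m\le N}$ linearly. Since the latter ranges over all of $\mathbb R^N$, so does $\beta$. Take $\beta$ to be the $n$th unit vector. The chain rule $\delta E_j=\sum_m\partial_{I_m}E_j\,\delta I_m$ becomes
$$\sum_{m\le N}\oint_{\Gamma_m}\Big((2m\pi)^{2j+1}+\omega_m^{(j)\star}-(2k)^{2j+1}\Big)\frac{k'\,d\lambda}{\lambda-\lambda_n^\bullet}=0 .$$
Expand $(2m\pi+2\kappa_m)^{2j+1}$ and discard the odd powers of $\kappa_m$. This is the second identity, because the terms of $b_n^{(j)}$ with $m>N$ vanish by Lemma 2.3 (ii). ∎

For $m\ne n$ set
$$w_{nm}=-2m\pi M_{nm}^{(0)},\qquad K_{nm}=\frac{m^2}{(m^2-n^2)^2},$$
and let $w_{nn}=K_{nn}=0$. Then $|w_{nm}|\lesssim K_{nm}a_m$, and $w_{nm}\ge0$ for real $q$. The first identity in (3.1) says that
$$2n\pi M_{nn}^{(0)}=1+\sum_mw_{nm}.\tag{3.3}$$
By density and analyticity, (3.3) holds on all of $W$. Define
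$$(Lx)_n=\sum_mw_{nm}(x_n-x_m).$$
By (3.3), the second identity in (3.1) is the $n$th row of $(1+L)x=b^{(j)}$, for $x_m=\omega_m^{(j)\star}/(2m\pi)$. This is (1.1).

### 3.2 Solving the system

For $m\neq n$ one has
$$\Big(\frac nm\Big)^{\sigma}K_{nm}\le\frac1{(m-n)^2}\quad(0\le\sigma\le2),\qquad \Big(\frac nm\Big)^{\sigma}K_{nm}\le\Big(\frac1{|m-n|}+\frac1n\Big)^2\quad(|\sigma|\le2).$$
It suffices to check these at the endpoints, using $m/n\le1+|m-n|/n$ for $\sigma=-2$. By the first bound and Young's inequality, $K$ is bounded on $\ell^{\sigma,2}$ for $0\le\sigma\le2$. By the second, it is bounded on $\ell^{\sigma,1}$ for $|\sigma|\le2$. In particular $d:=Ka$ is bounded in $\ell^1$.

**Lemma 3.2.** *After shrinking $W$, the operator $1+L$ is invertible on $\ell^{\sigma,1}$ for all $|\sigma|\le2$. Its inverse is uniformly bounded and analytic in $q$.*

*Proof.* The diagonal entries of $L$ are $O(d_n)$. Its off-diagonal part maps the $m$th normalized basis vector of $\ell^{\sigma,1}$ to a vector of norm $O(a_m)$. So $L$ is uniformly bounded, and hence analytic in $q$. Since $d_n\to0$ and $a_m\to0$, it is compact.

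Let $q=q_0$ and suppose $x+Lx=0$ with $0\neq x\in\ell^{2,1}$. We may assume that $x$ is real and has a positive entry. Then it has a positive maximum $x_n$. As $w_{nm}\ge0$, we get $(Lx)_n\ge0$, a contradiction. By the Fredholm alternative, $1+L$ is invertible on $\ell^{2,1}$. On $\ell^{-2,1}$ its range is closed and contains the dense subspace $\ell^{2,1}$. So it is onto, and hence invertible, there as well.

Both statements persist on a smaller ball, with uniform bounds, and the two inverses agree on $\ell^{2,1}$. The norm of a matrix $B$ on $\ell^{\sigma,1}$ is $\sup_m\sum_n(n/m)^\sigma|B_{nm}|$. This is at most the sum of its values at $\sigma=\pm2$, which settles the intermediate $\sigma$. ∎

Fix $j$ and put $p=2j-2$. As an approximate solution we take
$$x_n^\circ=-\frac{6I_n}{2n\pi}\quad(j=1),\qquad x_n^\circ=-20(2n\pi)I_n\quad(j=2).$$

**Lemma 3.3.** *The residual $r=b^{(j)}-(1+L)x^\circ$ satisfies*
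$$\|r\|_{2\alpha+2-p,\,1}\lesssim\|I\|_{\alpha,2}^2,\qquad -1\le\alpha\le j-1 .$$

*Proof.* By Lemma 2.3 (ii) and (iii),
$$b_n^{(j)}=(2n\pi c_n)^2x_n^\circ+O\Big(n^pa_n^2+\sum_mK_{nm}m^pa_m^2\Big).$$
By (3.3) and Lemma 2.3 (iii), $2n\pi c_n=1+O(a_n+d_n)$. Moreover $|x_m^\circ|\lesssim m^pa_m$ and $|w_{nm}|\lesssim K_{nm}a_m$. Together these give
$$|r_n|\lesssim n^pa_n(a_n+d_n)+\sum_mK_{nm}m^pa_m^2 .$$
Here $\alpha+1\in[0,2]$ and $2\alpha+2-p\in[-2,2]$. Apply Cauchy–Schwarz and the boundedness of $K$ on $\ell^{\alpha+1,2}$ to the first term. Apply the boundedness of $K$ on $\ell^{2\alpha+2-p,1}$ to the second. We obtain $\|r\|_{2\alpha+2-p,1}\lesssim\|a\|_{\alpha+1,2}^2$, and Lemma 2.2 finishes the proof. ∎

### 3.3 Extension and asymptotics

*Proof of Theorem 1.5.* By Lemma 3.3 with $\alpha=-1$, the residual $r$ is bounded in $\ell^{-2,1}$ on $W$. It is therefore analytic, and so is
$$x=x^\circ+(1+L)^{-1}r,$$
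which solves $(1+L)x=b^{(j)}$.

Let $q\in\mathscr G_N\cap W$. Then $w_{nm}=0$ for $m>N$, so the first $N$ equations involve only $x_1,\dots,x_N$. By the maximum principle used in Lemma 3.2, they have only one solution. Lemma 3.1 thus shows that $2n\pi x_n=\omega_n^{(j)\star}$ for $n\le N$.

By density, $2n\pi x_n$ is an analytic extension of $\omega_n^{(j)\star}$ from $\mathscr H_0^j\cap W$ to $W$. For the same reason, at real potentials it is real and depends only on the actions. Its remainder is $\rho_n^{(j)}=2n\pi\big((1+L)^{-1}r\big)_n$. Lemmas 3.2 and 3.3 now give the asserted estimate on $W$.

It remains to pass from potentials to actions. Given $I^0\in\ell_+^{-1,1}$, choose $q_0$ with Birkhoff coordinates $z_{\pm n}=\sqrt{I_n^0}$. Restrict the extension to the complex potentials with $z_n=z_{-n}=\xi_n$, for which $I_n=\xi_n^2$, and apply Lemma A.1. ∎

The local extensions agree where they overlap, by the identity theorem.

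*Proof of Theorems 1.2 and 1.3.* The space $\ell^{\alpha,1}$, $\alpha\geq-1$, embeds into both $\ell^{-1,1}$ and $\ell^{\alpha,2}$. By Theorem 1.5, $\rho^{(j)}$ is thus locally bounded, and hence real analytic, as a map
$$\ell_+^{\alpha,1}\to\ell^{2\alpha+3-2j,1},\qquad -1\le\alpha\le j-1 .$$
Taking $\alpha=\min(2s+1,\,j-1)$ proves item (ii) of both theorems. The stated consequences follow from $4s+3\ge3s+2$ and $4s+1\ge3s$. Since $\ell^2\subset\ell^{-1,1}$, the same argument shows that $\rho^{(1)}\colon\ell_+^2\to\ell^{1,1}$ is real analytic.

Adding back the linear terms gives item (i) of both theorems. Finally, $d_I\omega^{(1)\star}+6\,\mathrm{Id}=d_I\rho^{(1)}$. It is compact because the embeddings $\ell^{4s+3,1}\subset\ell^{2s+1,1}$, $s>-1$, and $\ell^{1,1}\subset\ell^2$ are compact. ∎

## 4 Wellposedness

Put $\sigma=s+\frac12$. For $q$ of mean zero and $c\in\mathbb R$,
$$H_2(c+q)=H_2(q)+10cH_1(q)+30c^2H_0(q)+\tfrac52c^4 .$$
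So on smooth data the KdV2 flow fixes $c$ and acts on $z=\Phi(q)$ by
$$z_n\mapsto e^{-it\nu_n}z_n,\qquad \nu_n=\omega_n^{(2)}+10c\,\omega_n^{(1)}+60n\pi c^2 .\tag{4.1}$$
For $c=0$, Theorem 1.3 gives, locally uniformly on $h^{1/2}$,
$$\nu_n=(2n\pi)^5+40n\pi H_0-80n^2\pi^2I_n+O(1/n).\tag{4.2}$$

*Proof of Theorem 1.4.*

(i) By Theorems 1.2 and 1.3, each $\nu_n$ is real and continuous on $\mathbb R\times h^{1/2}$. The map (4.1) preserves every $|z_n|$. By dominated convergence it therefore defines a continuous map $\mathbb R\times h^\sigma\to C([-T,T],h^\sigma)$. It has the group property, since $\nu_n$ depends only on $c$ and the actions. Conjugating by $\Phi$ proves (i).

(ii) On $\{H_0=d\}$, $\nu_n$ is a real constant plus $\omega_n^{(2)\star}$. The constants contribute a linear isometry of $C([-T,T],h^\sigma)$. For $\sigma\ge1$, the map $\omega^{(2)\star}\colon h^\sigma\to\ell^\infty$ is real analytic. The exponential series then shows that (4.1) is real analytic with values in $C([-T,T],h^\sigma)$. Composition with $\Phi^{-1}$, which is analytic near each compact orbit, preserves this property.

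Bounded subsets of $h^\sigma$ are relatively compact in $h^{1/2}$, so $\rho^{(2)}$ is uniformly continuous on them. The map $z\mapsto(n^2I_n)\in\ell^1$ is Lipschitz on them. Hence (4.1) is uniformly continuous on bounded sets.

To transfer this to potentials we use the smoothing theorem of [9]: for integers $N\ge0$, the map $\Phi-d_0\Phi\colon\mathscr H_0^N\to h^{N+3/2}$ is continuous, where $d_0\Phi$ is a weighted Fourier transform. Consequently
$$\Phi^{-1}-(d_0\Phi)^{-1}=-(d_0\Phi)^{-1}\circ(\Phi-d_0\Phi)\circ\Phi^{-1}$$
is continuous from $h^{N+1/2}$ to $\mathscr H_0^{N+1}$. Choose $N<s\le N+1$. By compactness again, $\Phi$ and $\Phi^{-1}$ are bounded and uniformly continuous on bounded subsets of $\mathscr H_0^s$ and $h^\sigma$. This proves (ii).

(iii), (iv) Since $\Phi^{\pm1}$ are locally Lipschitz and $\mathcal S^t$ is continuous, we may work in $h^\sigma$. Every nonempty open subset of $h^\sigma$, or of the level set, contains a finitely supported $z^0$ with $z_1^0\ne0$. Let $I^0$ be its actions and fix a small $\varepsilon>0$. For large $n$, define $z$ by changing two actions of $z^0$ to
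$$I_n=\varepsilon^2n^{-2\sigma},\qquad I_1=I_1^0-nI_n,$$
keeping the argument of $z_1$ and taking $z_n>0$. Then $H_0(z)=H_0(z^0)$. Since $\sigma\geq\frac12$, also $\|z-z^0\|\lesssim\varepsilon$.

With $\eta=1/(80\pi n^2t)$, define $\tilde z$ in the same way, using the actions
$$(\tilde I_1,\tilde I_n)=(I_1+n\eta,\ I_n)\ \text{ in case (iii)},\qquad(\tilde I_1,\tilde I_n)=(I_1-n\eta,\ I_n+\eta)\ \text{ in case (iv)}.$$
In case (iv), $H_0(\tilde z)=H_0(z)$, and $n^\sigma\sqrt\eta\to0$ because $\sigma<1$. So in both cases $\|z-\tilde z\|\to0$ as $n\to\infty$. By (4.2), in both cases $t\,|\nu_n(\tilde z)-\nu_n(z)|\to\pi$. Hence
$$n^\sigma\big|e^{-it\nu_n(z)}z_n-e^{-it\nu_n(\tilde z)}\tilde z_n\big|\to2\varepsilon,$$
which rules out uniform continuity. The last assertion of (iv) follows because $C^1$ maps are locally Lipschitz.

(v) Let $z\in h^\sigma\setminus h^{1/2}$. The points $z^\eta=(e^{-\eta|m|}z_m)_m$, $\eta>0$, correspond to smooth potentials and tend to $z$ as $\eta\to0$. The function $H_0(z^\eta)$ is continuous in $\eta$ and tends to infinity, whereas $\omega_n^{(2)\star}(z^\eta)$ converges by Theorem 1.3. So $\omega_n^{(2)}(z^\eta)\to\infty$ for every $n$.

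Choose $n$ with $z_n\ne0$. For $t\ne0$, the $n$th coordinate of the solution at time $t$ accumulates at every point of the circle of radius $|z_n|$. The solutions therefore have no limit. ∎

## Appendix A. Functions of the actions

**Lemma A.1.** *Let $I^0\in\ell_+^{-1,1}$, and let $B$ be the complex ball of radius $\varepsilon$ about $\xi^0=(\sqrt{I_n^0})$ in $\ell^{-1/2,2}$. Let $F$ be bounded and analytic on $B$, and suppose that for real $\xi$ it depends only on $\xi^2=(\xi_n^2)$. Then every point of $V=\{\|I-I^0\|_{-1,1}<\varepsilon^2\}$ has the form $\xi^2$ with $\xi\in B$, and $f(\xi^2)=F(\xi)$ defines an analytic function on $V$.*

*Proof.* Let $S$ change the signs of an arbitrary set of coordinates. The set $B\cap SB$ is open, convex and invariant under conjugation, so it contains real points unless it is empty. By the identity theorem $F\circ S=F$ on it. Thus $f$ is well defined.

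Given $\xi\in B$ and $I$, let $\zeta_n$ be a square root of $I_n$ nearest to $\xi_n$. Then
$$|\zeta_n-\xi_n|^2\le|\zeta_n-\xi_n||\zeta_n+\xi_n|=|I_n-\xi_n^2| .$$
For $\xi=\xi^0$ this shows that $f$ is defined on $V$. For general $\xi$ it shows that $f$ is continuous.

In each variable $I_n$, the function $f$ is analytic off $I_n=0$, and by Riemann's theorem also there. So it is analytic in any finite set of variables. If $\pi_N$ projects onto the first $N$ coordinates, then $f$ is the pointwise limit of the uniformly bounded analytic functions $f(I^0+\pi_N(I-I^0))$. Hence it is analytic. ∎

## References

1. D. Bättig, T. Kappeler, B. Mityagin, *On the Korteweg–de Vries equation: frequencies and initial value problem*, Pacific J. Math. 181 (1997), 1–55.
2. B. Bringmann, R. Killip, M. Vişan, *Global well-posedness for the fifth-order KdV equation in $H^{-1}(\mathbb R)$*, Ann. PDE 7 (2021).
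3. G. A. El, *The thermodynamic limit of the Whitham equations*, Phys. Lett. A 311 (2003), 374–383.
4. P. G. Grinevich, M. U. Schmidt, *Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations*, Physica D 87 (1995), 73–98.
5. T. Kappeler, A. Maspero, J.-C. Molnar, P. Topalov, *On the convexity of the KdV Hamiltonian*, Comm. Math. Phys. 346 (2016); arXiv:1502.05857.
6. T. Kappeler, C. Möhr, P. Topalov, *Birkhoff coordinates for KdV on phase spaces of distributions*, Selecta Math. 11 (2005), 37–98.
7. T. Kappeler, J.-C. Molnar, *On the extension of the frequency maps of the KdV and the KdV2 equations*, arXiv:1605.06690. Published as *On the wellposedness of the KdV/KdV2 equations and their frequency maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018), 101–160.
8. T. Kappeler, J. Pöschel, *KdV & KAM*, Springer, 2003.
9. T. Kappeler, B. Schaad, P. Topalov, *Qualitative features of periodic solutions of KdV*, Comm. Partial Differential Equations 38 (2013), 1626–1673.
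10. T. Kappeler, F. Serier, P. Topalov, *On the symplectic phase space of KdV*, Proc. Amer. Math. Soc. 136 (2008), 1691–1698.
11. T. Kappeler, P. Topalov, *Global wellposedness of KdV in $H^{-1}(\mathbb T,\mathbb R)$*, Duke Math. J. 135 (2006), 327–360.
12. R. Killip, M. Vişan, *KdV is well-posed in $H^{-1}$*, Ann. of Math. 190 (2019), 249–305.
13. E. Korotyaev, S. Kuksin, *KdV Hamiltonian as a function of actions*, J. Dyn. Control Syst. 22 (2016); arXiv:1110.4475.
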